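\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\operatorname{ov}}
\title{\textbf{Optimal time-series discrimination of relaxing qutrits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relaxation during measurement limits how well the levels of a superconducting qutrit can be told apart. Recurrent networks that read the whole record make fewer errors than clustering of the integrated signal, but the smallest possible error has been found only for two levels and an instantaneous detector. We treat more levels and a readout resonator, assuming cascade decay and white noise. For an instantaneous detector whose three cluster centers form an isosceles triangle with apex at $\ket2$, the record reduces to two independent gamma variables and we obtain the optimal error exactly. For every other triangle we give explicit bounds that agree to first order in the decay rates. For any number of levels, we show that a resonator adds a dead time to each transition, which we determine. A ten-parameter qutrit classifier comes within $\Gamma_1\Gamma_2T^2/6$ of the optimum, where $\Gamma_j$ are the decay rates and $T$ is the readout time. As decay becomes slow, every classifier of the integrated point makes at least twice the optimal number of errors. The results are proved for this model; we report no experiments or simulations.
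\end{abstract}

\section{Introduction}

Quantum error correction relies on repeated measurements, and on superconducting processors these should also detect leakage to the second excited level. Readout is then a three-state classification problem. In dispersive readout each level produces its own signal in the I-Q plane~\cite{blais}. The usual procedure integrates the signal to one point and assigns it to a cluster, for example with a Gaussian mixture model (GMM). This discards information about when relaxation occurred.

Jung et al.~\cite{jung} showed on eight transmons that part of the loss can be recovered. Their long short-term memory (LSTM) network, with 1264 parameters and bandpass-filtered input, lowered the mean three-state error from $4.1\%$ to $3.1\%$. A benchmark of this kind cannot show how much a better classifier would gain. Bugu~\cite{bugu} recently answered that question for two levels and an instantaneous detector, and studied the resonator by simulation. A qutrit can jump twice, and its three likelihoods are correlated through the cluster geometry, so the two-level solution does not apply to it.

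In this work we give a small classifier that no network can beat by more than a second-order term (Proposition~\ref{prop}). We find the exact optimal qutrit error for a family of geometries (Theorem~\ref{exact}) and bracket it for all others (Theorem~\ref{geom}). We then find the optimum to first order in the decay rates for any number of levels, including resonator memory (Theorem~\ref{res}), and prove a factor-two advantage over integration (Theorem~\ref{base}).

Section~\ref{background} states the model and the results we quote. Section~\ref{approach} constructs the classifier, and Section~\ref{results} contains the theorems and their proofs. Sections~\ref{related} and~\ref{conclusion} cover earlier work and limitations.

\section{Background}\label{background}

\subsection{Qutrits and Relaxation}

One of the levels $0,\dots,d-1$ is prepared, each with probability $1/d$. A qutrit has $d=3$. The level $j(t)$ then jumps from $j$ to $j-1$ at rate $\Gamma_j>0$, with $\Gamma_0=0$. The task is to identify the prepared level.

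\subsection{Readout Setup}

We identify the I-Q plane with $\mathbb C$ and write $z\cdot w=\operatorname{Re}(\bar zw)$. After removing a constant offset and normalizing the noise, the record is
\[
dY_t=\alpha(t)\,dt+dW_t,\qquad 0\le t\le T,
\]
where $W$ is a standard planar Brownian motion independent of the jumps. We consider two detectors.
\begin{itemize}
\item \emph{Model I (instantaneous):} $\alpha(t)=\mu_{j(t)}$, with cluster centers $\mu_j$.
\item \emph{Model R (resonator):} $\dot\alpha=u-\lambda_{j(t)}\alpha$ and $\alpha(0)=0$. Here $u$ is a constant drive and $\lambda_j=\kappa/2+i\omega_j$, with linewidth $\kappa$ and detunings $\omega_j$. The centers are $\mu_j=u/\lambda_j$.
\end{itemize}
The centers are assumed distinct. Put
\[
r_{ij}=|\mu_i-\mu_j|^2,\qquad r_j=r_{j-1,j},\qquad \eps_j=2\Gamma_j/r_j .
\]

For a square-integrable signal $f$, let $\xi[f]=\int f\cdot dW-\frac12\|f\|^2$. By the Cameron--Martin formula, adding $f$ to the noise multiplies its law by $e^{\xi[f]}$, a change of at most $\|f\|$ in total variation. Let $P_j$ be the law given preparation $j$, and let $L_j=dP_j/dP_0$ be the likelihood ratio of the record. It exists even for $T=\infty$, because every path reaches level 0. The best classifier picks the largest $L_j$, and its error $P^*(T)$ satisfies
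\begin{equation}\label{bayes}
d\,P^*(T)=\E_0\Big[\sum_jL_j-\max_jL_j\Big]\ \ge\ \sum_{j\ge1}\ov(P_{j-1},P_j),
\end{equation}
where $\ov(P,Q)=\int\min(dP,dQ)$ is the overlap of two record laws. For the inequality, bound each $\min(L_{j-1},L_j)$ by the member whose index is farther from the maximizer. Martingale convergence gives $P^*(T)\downarrow P^*(\infty)$.

\subsection{Quoted Results}

Let $G_a$ denote a unit-scale gamma variable of shape $a$, $x!$ the gamma function at $1+x$, and $\gamma$ Euler's constant. Define
\[
\cE(x)=\E\min(1,x/G_{1+x})=\E\min(1,G_x/x)=1-\frac{x^xe^{-x}}{x!},\qquad \cE_j=\cE(\eps_j).
\]
This function is increasing, and $\cE(x)=x[\ln(1/x)+1-\gamma]+O(x^2\ln^2x)$ as $x\to0$. Bugu's theorem~\cite{bugu} states that $2P^*(\infty)=\cE_1$ for $d=2$ in Model I.

Let $B$ be a real Brownian motion and $\sigma$ an independent exponential time of rate $\Gamma$. Yor's identity~\cite{yor} states that
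\begin{equation}\label{yor}
\int_0^\sigma e^{\sqrt rB_t-at}dt\overset{\rm law}=\frac2r\,\frac{\mathsf B}{G_q},\qquad p,q>0,\quad q-p=\frac{2a}r,\quad pq=\frac{2\Gamma}r,
\end{equation}
where $\mathsf B\sim\mathrm{Beta}(1,p)$ is independent of $G_q$. For $\sigma=\infty$ and $a>0$ the law is that of $2/(rG_{2a/r})$, which is Dufresne's identity~\cite{dufresne}.

We also use Gaussian interpolation~\cite{kahane}. Let $(\xi_k)$ be a finite Gaussian vector with $\E e^{\xi_k}=1$, whose covariance $C$ is affine in a parameter $\rho$. If $F$ is smooth on the positive orthant, and it and its first two derivatives grow at most polynomially in the coordinates and their reciprocals, then
\begin{equation}\label{interp}
\frac{d}{d\rho}\E F(e^\xi)=\frac12\sum_{k,l}\frac{dC_{kl}}{d\rho}\,\E\big[e^{\xi_k+\xi_l}\,\partial_k\partial_lF(e^\xi)\big].
\end{equation}

\section{Approach}\label{approach}

\subsection{Data Pre-processing}

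Ref.~\cite{jung} compares cumulative path features with bandpass filtering. The likelihood prescribes one feature of each kind. Let $\alpha_j(t)$ be the signal when the level stays at $j$. It equals $\mu_j$ in Model I and $\mu_j(1-e^{-\lambda_jt})$ in Model R. Put $\Delta_j=\alpha_j-\alpha_{j-1}$.

\subsubsection{Path Features}

The log-likelihood of remaining in level $j$ until time $t$ is the running sum
\[
X_j(t)=\int_0^t(\alpha_j-\alpha_0)\cdot(dY_v-\alpha_0\,dv)-\frac12\int_0^t|\alpha_j-\alpha_0|^2dv-\Gamma_jt .
\]

\subsubsection{Bandpass Filtering}

A single jump $j\to j-1$ at time $v$ produces the signal $\alpha_{j-1}+f_v$, where
\begin{equation}\label{f}
f_v(t)=\Delta_j(t)\quad(t\le v),\qquad f_v(t)=\Delta_j(v)\,e^{-\lambda_{j-1}(t-v)}\quad(t>v).
\end{equation}
The tail after $v$ multiplies the likelihood by
\[
g_j(v)=\exp\Big[\Delta_j(v)\cdot b_j(v)-|\Delta_j(v)|^2\,\frac{1-e^{-\kappa(T-v)}}{2\kappa}\Big],\qquad
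b_j(v)=\int_v^Te^{-\bar\lambda_{j-1}(t-v)}(dY_t-\alpha_{j-1}\,dt).
\]
The feature $b_j$ is a one-pole bandpass filter of width $\kappa$, centered on the resonance of the lower level and run backward in time. In Model I the tail is absent and $g_j=1$.

\subsection{Likelihood Classifier}

The classifier returns the level with the largest score
\begin{equation}\label{score}
\tilde L_j=e^{X_j(T)}+\Gamma_j\int_0^Tg_j(v)\,e^{X_j(v)+X_{j-1}(T)-X_{j-1}(v)}\,dv,\qquad \tilde L_0=1 .
\end{equation}

\begin{proposition}\label{prop}
In both models, and for every finite $T$, the error of this classifier is at most $P^*(T)+\frac{T^2}{2d}\sum_{j\ge2}\Gamma_j\Gamma_{j-1}$. For a qutrit the excess is at most $\Gamma_1\Gamma_2T^2/6$.
\end{proposition}

\begin{proof}
The score $\tilde L_j$ is the contribution to $L_j$ of paths with at most one jump before $T$. Hence $\tilde L_j\le L_j$ and $\E_0(L_j-\tilde L_j)\le\Gamma_j\Gamma_{j-1}T^2/2$. If the classifier returns $k$, then $L_k\ge\max_j\tilde L_j\ge\max_jL_j-\sum_j(L_j-\tilde L_j)$. Its success probability is $\E_0L_k/d$.
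\end{proof}

\section{Results}\label{results}

\subsection{Exact Optimal Classification}

\begin{theorem}\label{exact}
Consider Model I with $T=\infty$. Suppose that each center is equidistant from all lower ones, so that $r_{jk}=r_k$ for $j<k$. Under $P_k$, the variables $\eps_jL_{j-1}/L_j$, $1\le j<d$, are independent gamma variables, with shape $\eps_j$ for $j\le k$ and shape $1+\eps_j$ for $j>k$.

For a qutrit the condition is $r_{02}=r_2$, and for all decay rates
\begin{equation}\label{formula}
3P^*(\infty)=\cE_1+\cE_2+I,\qquad I=\int_1^\infty\Pr(G_{\eps_1}>\eps_1x)\,\Pr(G_{1+\eps_2}<\eps_2/x)\,dx .
\end{equation}
Moreover $I\le\eps_2\,\cE_1\ln(1/\cE_1)$.
\end{theorem}

The proof removes one level at a time. It uses the time-reversal argument behind the Brownian Burke theorem of O'Connell and Yor~\cite{oy}.

\begin{proof}
Translate the plane so that $\mu_0=0$, and work under $P_0$, where $Y=W$. Let $L_j(t)$ be the likelihood ratio of the record after $t$, given level $j$ at time $t$. Then $L_0(t)=1$, and conditioning on the first jump gives
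\begin{equation}\label{rec}
L_j(t)=\Gamma_j\int_t^\infty e^{\mu_j\cdot(W_v-W_t)-(|\mu_j|^2/2+\Gamma_j)(v-t)}\,L_{j-1}(v)\,dv .
\end{equation}
The process $x_t=\ln L_1(t)$ is stationary, and \eqref{rec} implies
\begin{equation}\label{sde}
x_t-x_0=-\mu_1\cdot W_t-\int_0^ta(x_v)\,dv,\qquad a(x)=\Gamma_1e^{-x}-\Gamma_1-r_1/2 .
\end{equation}
Fix $S>0$. Since $x_S$ is independent of the noise on $[0,S]$, the reversed process $x_{S-t}$ is a stationary solution of $dx=a(x)\,dt+\sqrt{r_1}\,dB$. This diffusion is positive recurrent, with invariant density proportional to $\exp[-\eps_1e^{-x}-(1+\eps_1)x]$. Thus $\eps_1/L_1$ has the law of $G_{1+\eps_1}$.

A stationary diffusion on the line is reversible, so $x_t$ has the same law as its reversal. Therefore $x_t-x_0-\int_0^ta(x_v)\,dv$ is a Brownian motion of variance $r_1t$, independent of $x_0$. By \eqref{sde} it equals $\mu_1\cdot W_t+2(x_t-x_0)$. The component of $W$ orthogonal to $\mu_1$ is independent of $x$. Hence
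\[
\hat W_t=W_t+2(x_t-x_0)\,\mu_1/r_1
\]
is a standard planar Brownian motion independent of $L_1$.

For $k\ge2$, equidistance gives $2\mu_k\cdot\mu_1=r_1$, so $\mu_k\cdot\hat W_t=\mu_k\cdot W_t+x_t-x_0$. Dividing \eqref{rec} by $L_1(t)$ shows that the ratios $L_k(t)/L_1(t)$ obey \eqref{rec} with noise $\hat W$, for the cascade with centers $0,\mu_2,\mu_3,\dots$ and rates $\Gamma_2,\Gamma_3,\dots$. This shorter cascade satisfies the hypothesis with the same $\eps_2,\eps_3,\dots$, so induction proves the claim under $P_0$. Passing to $P_k$ multiplies the density by $L_k=\prod_{j\le k}L_j/L_{j-1}$, which lowers the first $k$ shapes by one.

For three numbers,
\[
\sum_jL_j-\max_jL_j=\min(L_0,L_1)+\min(L_1,L_2)+\big(\min(L_0,L_2)-L_1\big)^+ .
\]
Divide by $L_1$ and take the expectation under $P_1$. The ratios $L_0/L_1$ and $L_2/L_1$ are independent, with the laws of $G_{\eps_1}/\eps_1$ and $\eps_2/G_{1+\eps_2}$. The three terms give $\cE_1$, $\cE_2$ and $I$.

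Finally, $\Pr(G_{1+\eps_2}<y)\le y$, so $I\le\eps_2\int_1^\infty Q(x)\,dx/x$ with $Q(x)=\Pr(G_{\eps_1}>\eps_1x)$. The function $Q$ decreases, $\int_0^1Q=\cE_1$, and $\int_0^\infty Q=1$. On $[1,\infty)$ it is therefore at most $\cE_1$ and has mass $1-\cE_1$. The integral is largest when this mass fills $[1,1/\cE_1]$, which gives $\cE_1\ln(1/\cE_1)$.
\end{proof}

The theorem also covers four levels when $\mu_3$ is the circumcenter of the isosceles triangle.

\subsection{Comparison of Cluster Geometries}

\begin{theorem}\label{geom}
Consider a qutrit in Model I with arbitrary distinct centers and arbitrary decay rates.

(a) At fixed $r_1,r_2,\Gamma_1,\Gamma_2$ and $T\le\infty$, the error $P^*(T)$ is nonincreasing in $r_{02}$. Hence \eqref{formula} is an upper bound if $r_{02}\ge r_2$ and a lower bound if $r_{02}\le r_2$.

(b) Put $\nu=4\Gamma_1\Gamma_2/(r_1r_{02})$ and $H=1+1/\nu$. Then
\begin{equation}\label{bracket}
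\cE_1+\frac{\cE_2}{1+2\Gamma_1/r_2}\ \le\ 3P^*(\infty)\ \le\ \cE_1+\cE_2+4\nu+\nu\ln H\,\Big[2+\ln H+\ln\Big(1+\frac{r_1}{2\Gamma_2}\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}[Proof of (a)]
It suffices to treat finite $T$. Divide the window into $N$ bins and round each holding time up to a whole number of bins. The record laws converge in total variation as $N\to\infty$, so we may work with this finite set of paths $\pi$.

Put the origin at $\mu_1$ and let $\rho=\mu_0\cdot\mu_2=(r_1+r_2-r_{02})/2$. Let $\xi_\pi=\xi[\mu_{\pi(\cdot)}]$ and $M_i=\sum_\pi P_i(\pi)e^{\xi_\pi}$. Then $3(1-P^*)=\E\max_iM_i$. The $\rho$-derivative of $\operatorname{Cov}(\xi_\pi,\xi_{\pi'})$ is the total time during which one path is at level 0 and the other is at level 2.

Replace the maximum by $\Psi(M)=(\sum_iM_i^p)^{1/p}$ with $p\ge2$. Its second derivatives satisfy $\Psi_{i2}\le0$ for $i<2$, and homogeneity gives $\sum_i\Psi_{i2}M_i=0$. Let $q_i(t,k)$ be the fraction of $M_i$ carried by paths with $\pi(t)=k$. Only preparation 2 can occupy level 2, so \eqref{interp} gives
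\begin{align*}
\frac{d}{d\rho}\E\Psi&=\int_0^T\E\Big[M_2\,q_2(t,2)\sum_i\Psi_{i2}M_i\,q_i(t,0)\Big]dt\\
&=\int_0^T\E\Big[M_2\,q_2(t,2)\sum_{i<2}\Psi_{i2}M_i\,\big(q_i(t,0)-q_2(t,0)\big)\Big]dt .
\end{align*}
Clearly $q_0(t,0)=1\ge q_2(t,0)$. To compare $q_1$ with $q_2$, group the paths by the number $n$ of bins spent above level 0. The weight of group $n$ in $M_2$, divided by its weight in $M_1$, is a sum of positive terms, one for each duration $k<n$ of the stay in level 2. These terms do not depend on $n$, because the holding time in level 1 is memoryless and the two signals agree after bin $k$. For $n=N$ the jump-free path adds one more positive term. The ratio therefore increases with $n$, which implies $q_1(t,0)\ge q_2(t,0)$. Thus $\E\Psi$ is nonincreasing in $\rho$, and we let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
\emph{Lower bound.} Let $\tau$ be the time of leaving level 2 and $\sigma$ the time of reaching level 0. Define the increasing process
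\[
R_t=\Gamma_2\int_0^t\exp\big[(\mu_2-\mu_1)\cdot(Y_v-\mu_1v)-(r_2/2+\Gamma_2-\Gamma_1)v\big]\,dv .
\]
Comparing the densities of the jump times and of the record gives
\begin{equation}\label{joint}
P_2(dY,d\sigma,d\tau)=P_1(dY,d\sigma)\,\mathbf 1_{\tau<\sigma}\,dR_\tau .
\end{equation}
If $\sigma$ were revealed, the likelihood ratio of preparation 2 to preparation 1 would thus be $R_\sigma$. Revealing information cannot increase an overlap, so $\ov(P_1,P_2)\ge J:=\E_1\min(1,R_\sigma)$.

Put $\eta=2\Gamma_1/r_2$. By \eqref{yor}, $R_\sigma$ has the law of $\eps_2\mathsf B/G_q$ under $P_1$, with $pq=\eta$ and $q-p=1+\eps_2-\eta$. It follows that $(q-1)(1+p)=\eps_2$, so $1<q<1+\eps_2$ and $p<\eta$. Also $\E\mathsf B=1/(1+p)$. The inequality $\min(1,\mathsf Bx)\ge\mathsf B\min(1,x)$ and Jensen's inequality in $\mathsf B$ now give
\begin{equation}\label{J}
\frac{\cE_2}{1+\eta}\le J\le\cE(q-1)\le\cE_2 .
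\end{equation}
Since $\ov(P_0,P_1)=\cE_1$, the lower bound follows from \eqref{bayes}.

\emph{Upper bound.} Let $S\le\infty$ be the first time that $R_t=1$. By \eqref{joint},
\begin{equation}\label{balance}
J=P_2(\sigma\le S)+P_1(S<\sigma),\qquad P_2(\tau\le S<\sigma)=P_1(S<\sigma).
\end{equation}
Take any test, and let $\beta_k$ be its acceptance probability under $P_k$. Output 2 if $S<\infty$ and the test accepts the record after $S$. Otherwise apply the optimal rule for 0 against 1 to the whole record. By the strong Markov property, the three conditional errors sum to at most
\[
\cE_1+\beta_0+\big[\beta_0+\beta_1P_1(S<\sigma)\big]+\big[P_2(\sigma\le S)+(1-\beta_1)P_2(\tau\le S<\sigma)+1-\beta_2\big].
\]
By \eqref{balance} the terms in $\beta_1$ cancel, leaving $\cE_1+J+2\beta_0+(1-\beta_2)$. The test therefore only needs to separate levels 0 and 2, which are two jumps apart.

We use restarted one-sided tests, as in change detection~\cite{lorden}. Set $\mu_0=0$, $h=2/r_1$ and $w_k=(1-e^{-\Gamma_2h})e^{-\Gamma_2(k-1)h}$, so that $\sum_{k\ge1}w_k=1$. Accept if $\mu_2\cdot Y_t-r_{02}t/2$ ever reaches $\ln H$. Also accept if, for some $k\ge1$, the process $\mu_1\cdot(Y_{kh+t}-Y_{kh})-r_1t/2$ ever reaches $\ln(H/w_k)$. The maximal inequality for exponential martingales gives $\beta_0\le2/H\le2\nu$.

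Under $P_2$, rejection requires two events. First, $\tau$ must precede an independent Brownian passage time of mean $2\ln H/r_{02}$. This has probability at most $2\Gamma_2\ln H/r_{02}$, and given it the mean of $\Gamma_2\tau$ is at most 1. Second, with $k=\lceil\tau/h\rceil$, the stay in level 1 must be shorter than $h$ plus a passage time of mean $2\ln(H/w_k)/r_1$. Given the history up to $\tau$, this has probability at most
\[
\eps_1\big[1+\ln(H/w_k)\big]\le\eps_1\big[1+\ln H+\Gamma_2\tau+\ln\big(1+r_1/(2\Gamma_2)\big)\big].
\]
Thus $1-\beta_2$ is at most the last term of \eqref{bracket}, and \eqref{J} completes the proof.
\end{proof}

For example, take $1/\Gamma_1=25\,\mu$s, $\Gamma_2=2\Gamma_1$ and $r_1=r_2=40\,\mu\mathrm s^{-1}$. Then $\cE_1\approx0.01319$ and $\cE_2\approx0.02351$. Part (a), the bound on $I$ and the lower bound in (b) give
\[
1.221\%\le P^*(\infty)\le1.231\%\qquad\text{for every triangle with }r_{02}\ge r_2 .
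\]
The condition $r_{02}\ge r_2$ is easy to meet. For centers $u/\lambda_j$ with equally spaced detunings $\omega_j=\omega_1+(j-1)\chi$, it reads $3\omega_1^2+2\chi\omega_1+3\kappa^2/4-\chi^2\ge0$. If $|\chi|\le3\kappa/4$, it holds at every drive frequency. If $|\chi|\ge3\kappa/4$, some drive frequency gives equality, which is the geometry of Theorem~\ref{exact}.

\subsection{Resonator Response and Finite Windows}

We now fix the detector, multiply all decay rates by $\delta\to0$, and put $\ell=\ln(1/\delta)$. For Model R define
\[
\psi_j(v)=\operatorname{Re}\Big[\frac{\bar\lambda_{j-1}}{\lambda_{j-1}}\big(1-e^{-\lambda_{j-1}|v|}\big)\Big],\qquad D_j(v)=r_j|v|-\frac{2r_j}\kappa\,\psi_j(v).
\]
Integrating \eqref{f} shows that $D_j(v)=\lim_{s\to\infty}\|f_{s+v}-f_s\|^2$. Let $(\xi_v)_{v\in\mathbb R}$ be the Gaussian process with $\xi_0=0$, mean $-D_j(v)/2$ and $\operatorname{Var}(\xi_v-\xi_{v'})=D_j(v-v')$. It is the log-likelihood ratio for a jump time displaced by $v$ from the true one. With $Z_j=\int_{\mathbb R}e^{\xi_v}dv$, set
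\begin{equation}\label{dead}
\theta_j=\frac{2\kappa}{r_j}\Big[\E\ln\frac{r_jZ_j}2-1-\gamma\Big],\qquad
t_j=\int_0^\infty\Big(1-\frac{|\Delta_j(t)|^2}{r_j}\Big)dt-\frac{1+\theta_j}\kappa .
\end{equation}
The effective dead time $t_j$ does not depend on the decay rates.

\begin{theorem}\label{res}
For any $d$ and any distinct centers there is a constant $K$ such that, uniformly for $K\ell\le T\le\infty$,
\[
d\,P^*(T)=\begin{cases}\sum_{j\ge1}\cE_j+O(\delta^2\ell^2)&\text{in Model I},\\[2pt]
\sum_{j\ge1}(\cE_j+\Gamma_jt_j)+o(\delta)&\text{in Model R}.\end{cases}
\]
Moreover $\inf_v\psi_j(v)\le\theta_j\le\sup_v\psi_j(v)$.
\end{theorem}

\begin{proof}
Below, $c$ and $C$ are positive constants independent of $\delta$. We take $K$ sufficiently large and put $T_0=K\ell/4$.

\emph{Step 1: the transitions decouple.} With $f_v$ as in \eqref{f}, let
\[
\Lambda_j=\Gamma_j\int_0^{T_0}e^{\xi[f_v]}dv,\qquad A_j=\E\min(1,\Lambda_j)=O(\delta\ell).
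\]
We claim that in both models
\begin{equation}\label{decouple}
d\,P^*(T)=\sum_{j\ge1}A_j+O(\delta^2\ell^2).
\end{equation}
For $v\le T_0$, the part of $f_v$ after $2T_0$ has norm $O(\delta^2)$. We may therefore cut $f_v$ off there at a cost of $O(\delta^2)$.

For the lower bound, keep only the part of $P_{j-1}$ with no jump before $2T_0$. Keep only the part of $P_j$ with one jump before $T_0$ and no other before $2T_0$. Both parts are in level $j-1$ at time $2T_0$. If they are given the same later jumps, their later signals differ by $O(\delta^2)$ in norm, since field differences decay at rate $\kappa/2$ in every level. Up to that error, the later record has a common law and is independent of the earlier one. All survival probabilities up to $2T_0$ are $1-O(\delta\ell)$. Hence $\ov(P_{j-1},P_j)\ge(1-O(\delta\ell))A_j-O(\delta^2)$, and \eqref{bayes} applies.

For the upper bound, associate with $p=j-1+w$, where $0\le w\le1$, the curve
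\[
y_p(z)=\mu_j\min(z,w)+\mu_{j-1}(z-w)^+,\qquad 0\le z\le1 .
\]
The map $p\mapsto y_p$ is continuous and injective on $[0,d-1]$. By compactness there is $\zeta>0$ such that $\|y_p-y_{p'}\|_\infty\le2\zeta$ implies $|p-p'|<1/8$. Let $y_{\hat p}$ be a curve closest to the rescaled record $z\mapsto Y_{4T_0z}/(4T_0)$.

Outside an event of probability $O(\delta^2\ell^2)$, there is at most one jump in $[0,4T_0]$ and $|W|\le2\zeta T_0$ on that interval. Resonator transients then change $Y$ by $O(1)$, so the rescaled record is within $\zeta$ of the true curve $y_p$. Thus $|\hat p-p|<1/8$, and the prepared level is $\lceil p\rceil$.

If $\hat p$ is more than $1/8$ from every integer, output $\lceil\hat p\rceil$, which is correct. Otherwise let $k$ be the nearest integer, so that $|p-k|<1/4$. Either $k$ was prepared and survived to $3T_0$, or $k+1$ was prepared and jumped before $T_0$. Compute the truncated $\Lambda_{k+1}$ with $dY-\alpha_k\,dt$ in place of $dW$, taking $\Lambda_d=0$. Output $k+1$ if it exceeds 1, and $k$ otherwise. The two kinds of error have total probability at most
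\[
\Pr(\Lambda_{k+1}>1)+\E[\Lambda_{k+1};\Lambda_{k+1}\le1]=\E\min(1,\Lambda_{k+1}).
\]
This proves \eqref{decouple}. In Model I, applying \eqref{decouple} to a two-level system with parameters $r_j,\Gamma_j$ gives $A_j=\cE_j+O(\delta^2\ell^2)$, which settles that case.

\emph{Step 2: one transition with a resonator.} We follow the pattern of nonlinear renewal theory~\cite{siegmund}. Drop the index $j$, and put $\phi(x)=\min(1,e^{-x})$ and $m=\lceil\sqrt\ell\,\rceil$. Writing $A=\E[\Lambda\,\phi(\ln\Lambda)]$ and shifting the noise by $f_s$ gives
\begin{equation}\label{renew}
\frac A\Gamma=\int_0^{T_0}\E\,\phi\big(\ln\Gamma+V_s+\ln Z(s)\big)\,ds,\qquad
V_s=\xi[f_s]+\|f_s\|^2,\quad Z(s)=\int_{-s}^{T_0-s}e^{\xi[f_{s+v}-f_s]}dv .
\end{equation}
From \eqref{f}, $\|\partial_vf_v\|\le C$ and $\|f_{s+v}-f_s\|^2=r|v|+O(1)$ uniformly. Over any unit interval, the increments of the exponent in $Z(s)$ therefore have bounded mean and variance. Jensen's inequality on a unit interval adjacent to $v=0$ bounds each negative moment of $Z(s)$, and also of its part $Z'$ with $|v|\le m$.

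For $s\le3m$, use $1-\phi(\ln x)\le x$ and $\E[e^{V_s}Z(s)]=\int_0^{T_0}e^{\langle f_v,f_s\rangle}dv\le T_0e^{Cm}$. This range contributes $3m+o(1)$ to \eqref{renew}. For $s\ge T_0-m$, use $\phi(x)\le e^{-x/4}$ and the Cauchy--Schwarz inequality. The integrand is at most $C\Gamma^{-1/4}e^{-rs/16}$, so this range contributes $o(1)$.

In the remaining range we make two replacements. First, replace $Z(s)$ by $Z'$. Let $Z^{(n)}$ be the part of $Z(s)$ from $[n,n+1]$. Factor out the integrand at an endpoint, whose moment of order $3/4$ is at most $Ce^{-3r|n|/32}$. H\"older's inequality then gives $\E\sqrt{Z^{(n)}/Z'}\le Ce^{-r|n|/16}$. Summing over the omitted intervals and using $\ln(1+x)\le2\sqrt x$, we get $\E\ln(Z(s)/Z')\le Ce^{-cm}$.

Second, replace $\Delta(t)$ by $\Delta(\infty)$ for $t\ge s-m$. For $|v-s|\le m$, this changes $f_v$ and $\partial_vf_v$ by at most $Ce^{-cm}$ in norm. Integrating the derivative in $v$ bounds the expected supremum of the change in the exponents by $Cm^2e^{-cm}$. Since $\phi$ is 1-Lipschitz, the two replacements change \eqref{renew} by $O(T_0m^2e^{-cm})=o(1)$.

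Now $V_s+\ln Z'=N_w+U$. Here $N_w$ comes from times before $s-m$ and is Gaussian with mean $w/2$ and variance $w=w(s)=\int_0^{s-m}|\Delta|^2$. The variable $U$ comes from later times. It is independent of $N_w$, its law does not depend on $s$, and
\[
\E U=\frac r2\Big(m+\frac1\kappa\Big)+\E\ln Z_j+o(1),\qquad \E e^{\pm U}\le e^{Cm}.
\]
The first relation uses the tail estimate above. The second holds because $e^U$ is an integral over $[-m,m]$ of exponentials of Gaussians with mean and variance $O(m)$.

Change variables by $dw=r(1+O(e^{-cm}))\,ds$. Extending the $w$-integral to $(0,\infty)$ adds $w(3m)+o(1)$, by the two bounds on $\phi$ used for the end ranges. The densities of $N_w$ integrate over $w$ to $2\min(1,e^x)$, the Green function of Brownian motion with drift $1/2$. Hence
\[
\int_0^\infty\E\,\phi(N_w-y)\,dw=2(y+2)\qquad(y\ge0),
\]
and the integral lies in $[0,4]$ for $y<0$. Take $y=-\ln\Gamma-U$. The event $y<0$ contributes $o(1)$, because $\E e^{-y}\le\Gamma e^{Cm}$. We obtain
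\begin{align*}
\frac A\Gamma&=3m+\frac1r\Big[2\Big(\ln\frac1\Gamma-\E U+2\Big)-\int_0^{2m}|\Delta|^2dt\Big]+o(1)\\
&=\frac2r\Big[\ln\frac1\eps+1-\gamma\Big]+t_j+o(1).
\end{align*}
Thus $A_j=\cE_j+\Gamma_jt_j+o(\delta)$.

\emph{Step 3: bounds on $\theta$.} For $0\le\rho\le1$, define $\xi$ and $Z$ using the variance function $r|v|-2\rho r\psi(v)/\kappa$. This is a convex combination of $r|v|$ and $D(v)$, so the process exists. At $\rho=0$, Dufresne's identity gives $rZ/2=(G+G')/(GG')$ with independent unit exponentials $G,G'$. Hence $\E\ln(rZ/2)=(1-\gamma)+2\gamma=1+\gamma$.

Let $\langle\cdot\rangle$ average over independent $v,v'$ drawn from the density $e^{\xi_v}/Z$. Apply \eqref{interp} to logarithms of Riemann sums over $[-m,m]$, integrate in $\rho$, refine the sums and let $m\to\infty$. As $\psi$ is bounded, this gives
\[
\theta=\int_0^1\E\big\langle\psi(v)+\psi(v')-\psi(v'-v)\big\rangle\,d\rho .
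\]
Under the weight $e^{\xi_v}$, the process $\xi_{v+\cdot}-\xi_v$ has the law of $\xi$, as its mean and covariance show. Therefore
\[
\E\langle\psi(v'-v)\rangle=\int\E\Big[\frac{e^{\xi_{-v}}}{Z^2}\int e^{\xi_z}\psi(z)\,dz\Big]dv=\E\langle\psi(v)\rangle,
\]
which is a form of the Nishimori identity~\cite{nishimori}. So $\theta=\int_0^1\E\langle\psi(v)\rangle\,d\rho$ is an average of values of $\psi$.
\end{proof}

As the detunings become small compared with $\kappa$, the integral in \eqref{dead} tends to $11/(2\kappa)$~\cite{bugu}, and $\psi_j(v)$ tends uniformly to $1-e^{-\kappa|v|/2}$. The bounds on $\theta_j$ then become
\[
3.5/\kappa\le t_j\le4.5/\kappa .
\]
For a qubit, the resonator thus raises the optimal error by between 3.5 and 4.5 times $\Gamma_1/(2\kappa)$ to first order. This accounts for the size of the factor, about 3--4, that Bugu~\cite{bugu} found by simulation at finite decay rates.

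\subsection{Optimal vs.\ Baseline Classification}

\begin{theorem}\label{base}
In either model, let a classifier depend only on the integrated point $Y_T$. Its decision regions and its window $T$ may depend arbitrarily on $\delta$. With $r_{\min}=\min_{i\ne j}r_{ij}$, its error $P$ satisfies
\[
d\,P\ \ge\ (2-o(1))\sum_{j\ge1}\sqrt{r_j/r_{\min}}\;\eps_j\ell\ \ge\ (2-o(1))\,d\,P^*(\infty).
\]
\end{theorem}

\begin{proof}
It suffices to consider sequences $\delta\to0$ along which $P=O(\delta\ell)$. Given the jumps, $Y_T/\sqrt T$ is a Gaussian with unit covariance. Let $\Phi$ be the standard normal distribution function. By the Neyman--Pearson lemma, moving the mean by a distance $x$ changes $\Phi^{-1}$ of the probability of any event by at most $x$. Fix a small $\zeta>0$. An event of probability $O(\delta\ell)$ then has probability $o(1)$ after any move of at most $(1-\zeta)\sqrt{2\ell}$.

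A single jump $j\to j-1$ at time $v$ leaves the mean of $Y_T$ within $\sqrt{r_j}\,v+C$ of the jump-free mean of level $j-1$. Suppose that $T\to\infty$ and that jump-free shots of level $j-1$ are misassigned with probability $O(\delta\ell)$. Then shots of level $j$ whose only jump precedes
\[
v_j=(1-2\zeta)\sqrt{2\ell T/r_j}
\]
are assigned to $j-1$ with probability $1-o(1)$.

Level 0 never jumps, so the supposition on misassignment holds for $j=1$. If $T/\ell$ were unbounded, $P/(\delta\ell)$ would therefore be unbounded too. Thus $T=O(\ell)$. Every level then survives the window with probability $1-o(1)$, so all jump-free Gaussians are misassigned with probability $O(\delta\ell)$. Their means must be at least $(2-o(1))\sqrt{2\ell}$ apart. These distances are at most $\min(C\sqrt T,\sqrt{r_{ij}T}+C/\sqrt T)$, so $T\ge(8-o(1))\ell/r_{\min}$. Consequently
\[
d\,P\ge(1-o(1))\sum_j\Gamma_jv_j\ge(1-2\zeta-o(1))\sum_j\frac{4\Gamma_j\ell}{\sqrt{r_jr_{\min}}} .
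\]
Letting $\zeta\to0$ gives the first inequality. The second follows from Theorem~\ref{res}.
\end{proof}

By Proposition~\ref{prop} and \eqref{decouple}, the classifier \eqref{score} with $T=K\ell$ has error $P^*(\infty)+O(\delta^2\ell^2)$. Asymptotically it therefore removes at least half of the errors of a GMM, or of any network acting on the integrated point. Theorem~\ref{base} concerns uniform integration, the baseline of Ref.~\cite{jung}, and does not cover optimized integration weights.

\subsection{Implementation}

For a qutrit in Model R with normalized noise, the scores \eqref{score} depend on ten real parameters: $\kappa$, three detunings, two decay rates, the complex drive and the complex offset. On a time grid, the $X_j$ take one forward pass and the $b_j$ one backward pass, so the cost is linear in the number of samples. The backward pass requires a stored trace.

The devices of Ref.~\cite{jung} have $T\le1\,\mu$s and reported coherence times from $24$ to $120\,\mu$s. Take these as $1/\Gamma_1$ and assume the harmonic scaling $\Gamma_2=2\Gamma_1$. Proposition~\ref{prop} then gives an excess below $6\times10^{-4}$ for the shortest lifetime and below $2.4\times10^{-5}$ for the longest. Within the model, with known parameters, no classifier of the same record can improve on \eqref{score} by more than these amounts.

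\section{Related Works}\label{related}

Trained time-series discriminators include hidden Markov models~\cite{martinez}, path signatures~\cite{cao} and the LSTM of Ref.~\cite{jung}. More recent work has placed an LSTM in real-time hardware~\cite{le} and introduced Mamba~\cite{otting} and spiking~\cite{dillon} networks. These studies evaluate accuracy on particular devices, including effects outside our model. Our lower bounds apply to all such architectures whenever the model holds.

Mixture likelihoods for readout go back to Gambetta et al.~\cite{gambetta} and Ng and Tsang~\cite{ng}, and \eqref{score} uses that construction. D'Anjou and Coish~\cite{danjou} studied cascades for a binary decision and estimated the optimal error by simulation. The two-level error of thresholded integration~\cite{gambetta,danjou} matches Theorem~\ref{base} at $d=2$. The closest result is Bugu's~\cite{bugu}, which supplies the function $\cE$, the case $d=2$ of Theorem~\ref{exact} and a two-level finite-window bound. To our knowledge the qutrit formula, the bounds for general geometry and the resonator term are new, the last even for a qubit.

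Independent gamma variables of the kind in Theorem~\ref{exact} are known for Brownian queues and polymers~\cite{oy}. Our equidistance condition plays the role of the skew-symmetry condition of O'Connell and Ortmann~\cite{oo}. What we add there is the identification of this structure in readout and the resulting error formula. Errors of order $\delta\ln(1/\delta)$ are also known for tracking the current state of a slowly jumping chain~\cite{kz}.

\section{Conclusion and Future Work}\label{conclusion}

Under cascade decay and white noise, the optimal qutrit error for an instantaneous detector is given exactly by \eqref{formula} when $\ket2$ is equidistant from the lower centers, and is bracketed explicitly otherwise. A resonator adds the dead times \eqref{dead} to first order. A ten-parameter classifier attains the optimum up to the probability of two jumps, and asymptotically it at least halves the error of integration.

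We have not tested this classifier on measured traces, so we do not claim a measured fidelity above the $96.9\%$ of Ref.~\cite{jung}. The model omits preparation errors, upward transitions, colored noise, crosstalk and calibration error. Comparing a trained network with these bounds on a calibrated device would indicate how much error remains beyond relaxation and white noise. A closed form for a general triangle and an extension to multiplexed readout remain open.

\begin{thebibliography}{99}
\bibitem{blais} A. Blais, A. L. Grimsmo, S. M. Girvin and A. Wallraff, Circuit quantum electrodynamics, Rev. Mod. Phys. 93, 025005 (2021).
\bibitem{jung} S. Jung, N. Vora, A. Hashim, Y. Xu and G. Huang, Time-series based quantum state discrimination, arXiv:2601.19057 (2026).
\bibitem{bugu} S. Bugu, Exact optimal single-shot discrimination of a relaxing qubit under continuous measurement, arXiv:2612.03896 (2026).
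\bibitem{yor} M. Yor, \emph{Exponential Functionals of Brownian Motion and Related Processes} (Springer, 2001).
\bibitem{dufresne} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, Scand. Actuar. J. 1990, 39.
\bibitem{kahane} J.-P. Kahane, Sur le chaos multiplicatif, Ann. Sci. Math. Qu\'ebec 9, 105 (1985).
\bibitem{oy} N. O'Connell and M. Yor, Brownian analogues of Burke's theorem, Stoch. Process. Appl. 96, 285 (2001).
\bibitem{lorden} G. Lorden, Procedures for reacting to a change in distribution, Ann. Math. Statist. 42, 1897 (1971).
\bibitem{siegmund} D. Siegmund, \emph{Sequential Analysis} (Springer, 1985).
\bibitem{nishimori} H. Nishimori, \emph{Statistical Physics of Spin Glasses and Information Processing} (Oxford, 2001).
\bibitem{martinez} L. A. Martinez, Y. J. Rosen and J. L. DuBois, Improving qubit readout with hidden Markov models, Phys. Rev. A 102, 062426 (2020).
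\bibitem{cao} S. Cao et al., Superconducting qubit readout enhanced by path signature, arXiv:2402.09532.
\bibitem{le} V. Le et al., Real-time recurrent qubit-state discrimination on a heterogeneous AI-Engine-FPGA accelerator, arXiv:2610.33843 (2026).
\bibitem{otting} L. Otting et al., Multi-stage Mamba-based architecture for fast and scalable superconducting qubit readout, arXiv:2607.11668 (2026).
\bibitem{dillon} B. M. Dillon et al., Spiking neural networks for streaming qubit readout, arXiv:2610.02129 (2026).
\bibitem{gambetta} J. Gambetta, W. A. Braff, A. Wallraff, S. M. Girvin and R. J. Schoelkopf, Protocols for optimal readout of qubits using a continuous quantum nondemolition measurement, Phys. Rev. A 76, 012325 (2007).
\bibitem{ng} S. Ng and M. Tsang, Optimal signal processing for continuous qubit readout, arXiv:1405.7262 (2014).
\bibitem{danjou} B. D'Anjou and W. A. Coish, Enhancing qubit readout through dissipative sub-Poissonian dynamics, arXiv:1708.04991 (2017).
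\bibitem{oo} N. O'Connell and J. Ortmann, Product-form invariant measures for Brownian motion with drift satisfying a skew-symmetry type condition, arXiv:1201.5586 (2012).
\bibitem{kz} R. Khasminskii and O. Zeitouni, Asymptotic filtering for finite state Markov chains, Stoch. Process. Appl. 63, 1 (1996).
\end{thebibliography}

\end{document}
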